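\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cut}[1]{\lVert #1\rVert_{\square}}
\newcommand{\lin}{\mu_{\mathrm{lin}}}
\newcommand{\loc}{\mu_{\mathrm{loc}}}
\newcommand{\dyn}{\mu_{\mathrm{dyn}}}
\newcommand{\gph}{\mu_{\mathrm{gph}}}

\title[A Single Critical Connectivity]{A Single Critical Connectivity \\ for Kuramoto Oscillators on Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Identical Kuramoto oscillators synchronize on every graph whose minimum degree is a large enough fraction of the number of vertices. The critical fraction has been defined in three ways: through linearly stable equilibria, through local minima of the energy, and through the behavior of almost every trajectory. Because of degenerate equilibria, an upper bound for the first or second constant was not known to carry over to the next. We prove that the three constants are equal, and that they coincide with a variational constant on step graphons. The same constant is the threshold for macroscopic energy barriers in subgraphs of pseudo-random graphs of any diverging degree. We do not determine its numerical value.
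\end{abstract}

\maketitle

\section{Introduction, Organization and Set-up}

A basic question on coupled oscillators is how densely they must be connected for synchrony to be inevitable. For the homogeneous Kuramoto model, Taylor \cite{Tay} showed that a minimum degree of $0.9395(n-1)$ on $n$ vertices is enough. The best possible constant in such a statement is called the \emph{critical connectivity}.

This name covers three a priori different numbers. Lower bounds are obtained by constructing \emph{linearly stable} non-synchronous equilibria \cite{TSS,Can,OK1}. The landscape literature asks for the absence of non-synchronous \emph{local minima} of the energy \cite{LXB,BKMR}. The dynamical question is whether \emph{almost every trajectory} synchronizes \cite{KST}. The distinction is harmless above $3/4$, where every non-synchronous equilibrium is linearly unstable \cite{KST}. It is now known that the threshold lies below $3/4$ \cite{LZ,OK2}, in a range where flat saddles exist, and a flat saddle may attract an open set without being a minimum. Indeed, the dynamical version of the current upper bound required a separate paper \cite{OK3}. Two questions remain: do the three definitions give the same number? Does that number mean anything for sparse graphs?

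We answer both questions positively. Theorem \ref{thm:main} shows that the three constants coincide. It rests on a result valid for every connected weighted network, Theorem \ref{thm:perturb}: if synchronization fails on a set of positive measure, then an arbitrarily small change of the weights creates a linearly stable non-synchronous state. As a further consequence, Theorem \ref{thm:sparse} identifies the same constant as the threshold for macroscopic energy barriers inside sparse pseudo-random graphs.

\subsection{Graphons and energy landscapes}
We use an idea of Bet, Coppini and Nardi \cite{BCN}. They expand the interaction in a Fourier series, which turns it into a sum of products of one-particle functions. The graph is then seen only through its cut-norm, whatever the phases are. In \cite{BCN} this gives a Law of Large Numbers on finite time intervals.

Here we apply the estimate to the energy. As it is uniform in the phases, it transports whole energy wells between graphs that are close in cut-norm. We may thus regard a finite graph as a graphon, deform it in the space of graphons, where fractional weights are allowed, and then return to simple graphs, dense or sparse. The deformation can be chosen to stabilize every degenerate equilibrium without unstable directions, except those whose phases lie on the corners of a square. We show separately that squares attract almost nothing.

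\subsection{Organization}
Section \ref{s:setting} fixes the notation. Section \ref{s:results} contains the model, the main results, a comparison with earlier work and two examples. Section \ref{s:landscape} studies the energy landscape, and Section \ref{s:proofs} proves the theorems. The classical results that we quote are stated in Appendix \ref{s:app}.

\section{Setting and notations}\label{s:setting}

We write $\T=\R/2\pi\Z$ and $I=(0,1]$. A \emph{network} on $n$ vertices is a symmetric $n\times n$ matrix $w$ with non-negative entries. Its \emph{edges} are the pairs $i\ne j$ with $w_{ij}>0$. A simple graph $\xi$ on $n\geq2$ vertices is identified with its adjacency matrix, and its \emph{connectivity} is
\[
\kappa(\xi)=\frac1{n-1}\min_i\sum_j\xi_{ij}.
\]

\subsection{Distance between finite graphs}
The cut-norm of an $n\times n$ matrix is
\[
\cut A=\frac1{n^2}\max_{S,T}\Big|\sum_{i\in S,\,j\in T}A_{ij}\Big|.
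\]
Splitting vectors into positive and negative parts, one gets, for $|a_i|,|b_j|\le1$,
\begin{equation}\label{e:cut}
\frac1{n^2}\Big|\sum_{i,j}A_{ij}a_ib_j\Big|\le4\cut A,
\qquad
\frac1{n^2}\sum_i\Big|\sum_jA_{ij}\Big|\le2\cut A .
\end{equation}

\subsection{Step graphons}
We identify a matrix with the step function on $I^2$ that has equal steps $((i-1)/n,i/n]$. Likewise, a vector in $\T^n$ is a step function on $I$. The cut-norm and \eqref{e:cut} extend to bounded functions on $I^2$ \cite{Lov}, so matrices of different sizes can be compared.

A \emph{step graphon} is a $k\times k$ network $W$ with entries in $[0,1]$. Its minimum degree, which counts the diagonal, is
\[
d(W)=\frac1k\min_a\sum_bW_{ab}.
\]
We denote by $W^{(n)}$ the $n\times n$ matrix with entries $W(i/n,j/n)$. Then $\cut{W^{(n)}-W}\to0$.

\section{The Models and Main Results}\label{s:results}

\subsection{The models}
The oscillators on a network $w$ follow
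\begin{equation}\label{e:kur}
\dot\theta_i=\frac1n\sum_{j=1}^nw_{ij}\sin(\theta_j-\theta_i),\qquad i=1,\dots,n.
\end{equation}
Up to a time change, this is the gradient flow of the energy
\[
\cE_w(\theta)=\frac1{2n^2}\sum_{i,j}w_{ij}\big(1-\cos(\theta_i-\theta_j)\big).
\]
The Hessian of $n^2\cE_w$ at $\theta$ is the quadratic form
\[
Q(f)=\sum_{i<j}w_{ij}\cos(\theta_i-\theta_j)(f_i-f_j)^2 .
\]
An equilibrium is \emph{semistable} if $Q\ge0$, and \emph{linearly stable} if $Q(f)>0$ for every non-constant $f$. A state is \emph{synchronous} if all its phases are equal. It is \emph{square} if all its phase differences are multiples of $\pi/2$. A network is \emph{almost globally synchronizing} if the solution of \eqref{e:kur} converges to a synchronous state for almost every initial condition.

The three critical connectivities are suprema of $\kappa(\xi)$ over finite simple graphs:
\begin{itemize}
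\item $\lin$, over graphs with a non-synchronous linearly stable equilibrium;
\item $\loc$, over graphs whose energy has a non-synchronous local minimum;
\item $\dyn$, over graphs that are not almost globally synchronizing.
\end{itemize}
Finally, $\gph$ is the supremum of $d(W)$ over step graphons with a non-synchronous linearly stable equilibrium.

\subsection{Main result}

\begin{thm}\label{thm:main}
It holds that $\lin=\loc=\dyn=\gph$. Call this number $\mu_c$. Every graph with connectivity larger than $\mu_c$ is almost globally synchronizing. For every $\mu<\mu_c$ and every large enough $n$, some graph on $n$ vertices with connectivity larger than $\mu$ has a non-synchronous linearly stable equilibrium.
\end{thm}

The main step does not involve degrees.

\begin{thm}\label{thm:perturb}
Let $w$ be a connected network that is not almost globally synchronizing. For every $\varepsilon>0$ there is a network $w'$ on the same vertices, with $\max_{i,j}|w_{ij}'-w_{ij}|\le\varepsilon$, that has a non-synchronous linearly stable equilibrium.
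\end{thm}

To prove almost global synchronization above a given connectivity, it is therefore enough to exclude linearly stable states. Degenerate equilibria never need to be examined.

\subsection{Comparison with the existing literature}
The bound $3/4$ is due to Kassabov, Strogatz and Townsend \cite{KST}. It was conjectured to be sharp \cite{BKMR}, in view of the degenerate square equilibria found in \cite{TSS}. Lepsveridze and Zhang \cite{LZ} disproved the conjecture by showing $\loc<3/4$. O'Keeffe then obtained $\loc\le0.717$ \cite{OK2}, and improved Canale's lower bound $11/16$ \cite{Can} to $\lin\ge0.6929$ \cite{OK1}.

The closest work is \cite{OK3}. It addresses the gap between the static and the dynamical problem, identifies flat saddles as the obstacle, and proves $\dyn\le0.717$. The state of the art is thus
\[
0.6929\le\lin\le\loc\le\dyn\le0.717 .
\]
To our knowledge, neither of the two inner inequalities was known to be an equality. Our proofs do not use these numerical bounds, and do not improve them. They show that the bound of \cite{OK2} implies that of \cite{OK3}, and that every future upper bound for $\lin$ holds for all three constants.

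Some ingredients are borrowed. Passing from weighted to simple graphs is due to Canale \cite{Can}, and the persistence of steady states from graphons to large graphs is studied in \cite{BHW}. Proposition \ref{p:well} is a version of these results suited to the cut-norm. Testing the Hessian on $\cos\theta$ and $\sin\theta$, as we do in Subsection \ref{ss:square}, goes back to \cite{LXB,KST}.

\subsection{Applications to sparse pseudo-random graphs}
The \emph{depth} of a network is the largest energy barrier on the way to synchrony:
\[
\Delta(w)=\sup_{\theta}\ \inf_{\gamma}\ \max_t\big[\cE_w(\gamma(t))-\cE_w(\theta)\big],
\]
where $\gamma$ ranges over continuous paths from $\theta$ to a synchronous state.

Let $\zeta^{(n)}$ be graphs on $n$ vertices and let $p_n\in(0,1]$ satisfy
\begin{equation}\label{e:host}
np_n\to\infty,\qquad \cut{p_n^{-1}\zeta^{(n)}-1}\to0,
\end{equation}
where $1$ is the all-ones matrix. Complete graphs satisfy \eqref{e:host}. So do Erd\H{o}s--R\'enyi graphs of diverging mean degree, in probability. We say that spanning subgraphs $\xi^{(n)}$ of $\zeta^{(n)}$ \emph{retain the fraction} $\mu$ if all but $o(n)$ of their vertices have degree at least $\mu np_n$.

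\begin{thm}\label{thm:sparse}
Assume \eqref{e:host}.
\begin{enumerate}
\item If $\mu>\mu_c$, then $\Delta(p_n^{-1}\xi^{(n)})\to0$ for every sequence of subgraphs that retains the fraction $\mu$.
\item If $\mu<\mu_c$, then $\liminf_n\Delta(p_n^{-1}\xi^{(n)})>0$ for some sequence of subgraphs that retains the fraction $\mu$.
\end{enumerate}
\end{thm}

Part (1) concerns macroscopic barriers only. It does not exclude shallow local minima in sparse graphs.

\subsection{Degenerate equilibria and two explanatory examples}

\subsubsection{Example I: an attracting saddle}
Choose $\alpha\in(\pi/4,3\pi/8)$ with $\tan4\alpha=4\tan\alpha$. Place five phases on the circle with consecutive gaps $\alpha,\alpha,\alpha,\alpha,2\pi-4\alpha$, and join consecutive phases with weight $1/\sin(\text{gap})$. This is an equilibrium. If $u_1,\dots,u_4$ are the increments of $f$ across the short gaps, then
\[
Q(f)=\cot\alpha\,\Big[\sum_au_a^2-\frac14\Big(\sum_au_a\Big)^2\Big]\ge0 .
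\]
Modulo constants, the kernel is spanned by the function with $u_a\equiv1$. The third derivative of $n^2\cE_w$ in this direction is $-(4-64)\neq0$. The equilibrium is thus a saddle-node: it attracts an open set and is not a local minimum. The three notions do differ for individual equilibria.

\subsubsection{Example II: the square}
Take four cliques of equal size, joined completely along a $4$-cycle, with phases $0,\pi/2,\pi,3\pi/2$. This equilibrium is semistable, and the connectivity tends to $3/4$ as the cliques grow \cite{TSS}. Arbitrarily small changes of the weights cannot make it linearly stable: otherwise $\gph\ge3/4$, against Theorem \ref{thm:main} and \cite{LZ}. Square equilibria therefore need an argument of their own.

\section{The energy landscape}\label{s:landscape}

\subsection{Continuity in the cut-norm}
The definition of $\cE_w$ extends to bounded kernels and measurable $\theta:I\to\T$, with an integral in place of the normalized sum. The next lemma is the Fourier argument of \cite{BCN}.

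\begin{lem}\label{l:cut}
For any two networks, $\sup_\theta|\cE_w(\theta)-\cE_{w'}(\theta)|\le6\cut{w-w'}$. If they have the same number of vertices, then $|\Delta(w)-\Delta(w')|\le12\cut{w-w'}$.
\end{lem}

\begin{proof}
Write $1-\cos(x-y)=1-\cos x\cos y-\sin x\sin y$ and apply \eqref{e:cut} to the three products. The second bound follows from the first.
\end{proof}

\begin{prop}\label{p:well}
Let $W$ be a step graphon with a non-synchronous linearly stable equilibrium.
\begin{enumerate}
\item If $w^{(n)}$ are networks on $n$ vertices with $\cut{w^{(n)}-W}\to0$, then $\liminf_n\Delta(w^{(n)})>0$.
\item There are simple graphs $\xi^{(n)}$ on $n$ vertices, with $\kappa(\xi^{(n)})\to d(W)$, that have a non-synchronous linearly stable equilibrium for every large $n$.
\end{enumerate}
\end{prop}

\subsection{Semistable equilibria}
The following two propositions cover complementary cases.

\begin{prop}\label{p:stab}
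Let $\theta$ be a semistable equilibrium of a connected network $w$, and suppose that $\theta$ is not square. Then there are pairs $(w',\theta')$ arbitrarily close to $(w,\theta)$ such that $\theta'$ is a linearly stable equilibrium of the network $w'$.
\end{prop}

\begin{prop}\label{p:square}
In a connected network, the initial conditions whose trajectory converges to a non-synchronous square equilibrium form a null set.
\end{prop}

\subsection{Proof of Proposition \ref{p:well}}
Let $I_1,\dots,I_k$ be the steps of $W$, let $\theta^*$ be the equilibrium, and set $\cE^*=\cE_W(\theta^*)$. The equilibrium equations read
\[
\frac1k\sum_bW_{ab}e^{\ii\theta_b^*}=D_ae^{\ii\theta_a^*},\qquad D_a=\frac1k\sum_bW_{ab}\cos(\theta_a^*-\theta_b^*).
\]
Testing $Q$ on the indicator of $a$ shows that $D_a>0$.

For $\theta:I\to\T$ put $y_a=k\int_{I_a}e^{\ii\theta}$ and $\rho(\theta)=\min_\alpha\lVert e^{\ii\theta}-e^{\ii(\theta^*+\alpha)}\rVert_{L^2(I)}$. Then
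\[
\cE_W(\theta)=\frac1{2k^2}\sum_{a,b}W_{ab}\big(1-\operatorname{Re}y_a\overline{y_b}\big),\qquad
\rho(\theta)^2=2-\frac2k\Big|\sum_ay_ae^{-\ii\theta_a^*}\Big| .
\]
Both are continuous functions of $y$ in the closed unit polydisc.

On the set $\{\rho=0\}$, the derivative of $\cE_W$ in $|y_a|$ equals $-D_a/k<0$. Near this set, pushing $y$ radially to the torus $\{|y_a|\equiv1\}$ thus lowers the energy. On that torus, $\theta^*$ is a strict local minimum modulo rotations. Hence there is $r>0$ such that $\cE_W>\cE^*$ on $\{0<\rho\le r\}$. We take $r$ so small that synchronous states have $\rho>r$. By compactness of the polydisc,
\[
\eta(s):=\min_{s\le\rho\le r}\cE_W-\cE^*>0\qquad\text{for }0<s\le r .
\]

(1) Let $\bar\theta_i=\theta^*(i/n)$. Then $\rho(\bar\theta)\to0$ and $\cE_W(\bar\theta)\to\cE^*$. Every path from $\bar\theta$ to a synchronous state meets $\{\rho=r\}$. By Lemma \ref{l:cut}, $\liminf_n\Delta(w^{(n)})\ge\eta(r)$.

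(2) Join $i<j$ independently with probability $W^{(n)}_{ij}$, and call the resulting graph $\xi=\xi^{(n)}$. Let $a(i)$ be the step containing $i/n$. Standard concentration bounds let us fix realizations for which
\begin{equation}\label{e:conc}
\lVert\xi-W^{(n)}\rVert_{\mathrm{op}}=o(n),\qquad
\max_{i,b}\Big|\frac1n\sum_{j:\,a(j)=b}\xi_{ij}-\frac{W_{a(i)b}}k\Big|\to0 .
\end{equation}
In particular, $\kappa(\xi)\to d(W)$ and $\cut{\xi-W}\to0$.

Let $\theta$ minimize $\cE_\xi$ over $\T^n\cap\{\rho\le r\}$. By Lemma \ref{l:cut}, $\cE_W(\theta)\le\cE^*+o(1)$, so $\rho(\theta)\to0$. For large $n$, $\theta$ is therefore a non-synchronous local minimum of $\cE_\xi$. Rotate it so that $\frac1n\sum_j|e^{\ii\theta_j}-e^{\ii\bar\theta_j}|^2\to0$. By \eqref{e:conc} and the Cauchy--Schwarz inequality,
\[
h_i:=\frac1n\sum_j\xi_{ij}e^{\ii\theta_j}=D_{a(i)}e^{\ii\bar\theta_i}+o(1)\qquad\text{uniformly in }i.
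\]
Minimality in the coordinate $\theta_i$ forces $e^{\ii\theta_i}=h_i/|h_i|$. Hence $\max_i|\theta_i-\bar\theta_i|\to0$.

The matrix of $Q/n$ at $\theta$ has entries $|h_i|\delta_{ij}-\frac1n\xi_{ij}\cos(\theta_i-\theta_j)$. Factorizing the cosine and using \eqref{e:conc}, we see that it is within $o(1)$ in operator norm of
\[
M_{ij}=D_{a(i)}\delta_{ij}-\frac1nW^{(n)}_{ij}\cos(\bar\theta_i-\bar\theta_j).
\]
On vectors with zero sum over each step, $M$ acts as multiplication by $D_{a(i)}$. On vectors that are constant on each step, it acts as a $k\times k$ matrix. This matrix converges to that of $Q/k$ for $(W,\theta^*)$, which has a simple zero eigenvalue and $k-1$ positive ones. So the second smallest eigenvalue of $Q/n$ is positive for large $n$. Since constants are in its kernel, $\theta$ is linearly stable. \qed

\subsection{Proof of Proposition \ref{p:stab}}
Each edge has an \emph{angle} $d\in[0,\pi]$, the distance between the phases of its ends. We call the edge \emph{antipodal} if $d=\pi$. If $0<d<\pi$, its \emph{arc} is the shorter closed arc between the two phases. We then orient the edge counterclockwise and give it the \emph{torque} $w_{ij}\sin d$. A state is an equilibrium if and only if the incoming and outgoing torques balance at every vertex.

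\smallskip
\emph{Step 1: shrinking the kernel.} For a small $t>0$, make all the following changes to $w$.
\begin{enumerate}
\item[(a)] Add the weight $t$ to every pair of vertices with equal phases.
\item[(b)] Subtract the weight $t$ from every antipodal edge.
\item[(c)] Consider every edge $i\to l$ of $w$ and every vertex $j$ whose phase lies in the interior of its arc, cutting it into angles $d_1$ and $d_2$. Subtract the torque $t$ from $i\to l$, and add it to $i\to j$ and to $j\to l$.
\end{enumerate}
For $t$ small, all edges of $w$ keep a positive weight, and $\theta$ remains an equilibrium. A change of type (a) or (b) on the pair $ij$ adds $t(f_i-f_j)^2$ to $Q(f)$. With $u=f_j-f_i$ and $v=f_l-f_j$, a change of type (c) adds
\[
t\big[u^2\cot d_1+v^2\cot d_2-(u+v)^2\cot(d_1+d_2)\big].
\]
The form in brackets has determinant $1$, by the addition formula for the cotangent. Its diagonal is positive, because $\cot$ decreases on $(0,\pi)$. It is therefore positive definite in $(u,v)$.

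From now on $w$ and $Q$ refer to the modified network, which is still connected. We have $Q\ge0$, and every $f\in\ker Q$ has the following properties:
\begin{enumerate}
\item[(K1)] $f_i$ depends only on the phase $\theta_i$;
\item[(K2)] $f$ takes equal values at the ends of each antipodal edge;
\item[(K3)] $f$ is constant along the arc of each edge whose arc contains a phase in its interior.
\end{enumerate}
Property (K3) also holds for the edges created in (c), since their arcs lie inside arcs on which $f$ is constant. If $\ker Q$ consists of the constants, we are done. Suppose that it does not.

\smallskip
\emph{Step 2: the remaining kernel.} List the distinct phases counterclockwise, and let $\gamma_1,\dots,\gamma_q$ be the gaps between consecutive ones. Let $T_a$ be the total torque of the edges whose arc covers the gap $a$. Summing the equilibrium equations over the vertices with a given phase shows that $T_a=T$ does not depend on $a$. If $T=0$, all edges would have angle $0$ or $\pi$, and $\theta$ would be square by connectedness. So $T>0$. Consequently all gaps are smaller than $\pi$, and $q\ge3$.

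For $f\in\ker Q$, let $u_a$ be its increment across the gap $a$. If $u_a\ne0$, then by (K3) every edge covering this gap has the gap itself as its arc. These edges thus have total weight $T/\sin\gamma_a$. By (K1)--(K3), $f$ is constant on all edges other than those across its jumps. Summing the kernel equations over the vertices with a given phase, we find that
\begin{equation}\label{e:current}
J:=Tu_a\cot\gamma_a\quad\text{does not depend on }a .
\end{equation}
Choose a generic $f\in\ker Q$, so that it jumps across every gap across which some element of $\ker Q$ jumps.

In both cases below we deform the state slightly by changing the gaps. We keep equal phases equal, and rescale each weight with $0<d<\pi$ so that its torque is unchanged. In the absence of antipodal edges, the deformed state is an equilibrium of the deformed network.

\smallskip
\emph{Step 3: the case $J\ne0$.} By \eqref{e:current}, $f$ jumps across every gap, no gap is a right angle, and $u_a=(J/T)\tan\gamma_a$. Hence $\sum_a\tan\gamma_a=0$, and some gap is obtuse. There cannot be two obtuse gaps, since $Q$ would be negative on the indicator of the phases between them. Let $\gamma_q$ be the obtuse one.

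The function $f$ is then strictly monotone along the $q$ phases, so there are no antipodal edges by (K2). By \eqref{e:current}, $\ker Q$ is spanned by $f$ and the constants. Since $q\ge3$,
\[
|\tan\gamma_q|=\sum_{a<q}\tan\gamma_a>\tan\gamma_1 .
\]
Replace $\gamma_1$ by $\gamma_1+s$ and $\gamma_q$ by $\gamma_q-s$. The deformed form $Q_s$ is smooth in $s$, has the constants in its kernel, and satisfies $Q_s(f)=T\sum_au_a^2\cot\gamma_a(s)$. Therefore
\[
\frac{d}{ds}Q_s(f)\Big|_{s=0}=\frac{J^2}T\Big(\frac1{\cos^2\gamma_q}-\frac1{\cos^2\gamma_1}\Big)>0 .
\]
By first-order perturbation of a simple eigenvalue, $Q_s$ is positive definite modulo constants for small $s>0$.

\smallskip
\emph{Step 4: the case $J=0$.} Now the $m\ge2$ gaps across which $f$ jumps are right angles. As $\theta$ is not square, $m\in\{2,3\}$, and there is at least one other gap. The $m$ gaps divide the vertices into $m$ blocks. Any two blocks are adjacent, so $f$ takes a different value on each.

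By (K2) and (K3), the only edges between blocks are those across the $m$ gaps, and they contribute zero to $Q$. Thus $Q$ is a sum of forms, one for each block. By the choice of $f$, each of them is positive definite modulo the constants on its block.

Shrink each of the $m$ right angles by $s$, and widen one other gap by $ms$. Antipodal edges require a correction. Such an edge lies within a block, so $m=2$, this block spans exactly a half circle, and the edge joins its two extreme phases. After the deformation the edge has angle $\pi-2s$ and carries a torque $\tau=O(s)$, with an arc that runs outside the block. Since all gaps are smaller than $\pi$, some vertex $j$ has its phase strictly inside the half circle. Add the torque $\tau$ to the two pairs joining $j$ to the ends of the edge. The three torques form an oriented triangle, so equilibrium is restored. The added weights are positive, of order $s$, and lie within the block.

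The form of each block has changed by $O(s)$, so it remains positive definite modulo constants. The edges between blocks now have angle $\pi/2-s$ and contribute positively. They connect all the blocks, so the new equilibrium is linearly stable. Taking $t$ and then $s$ small concludes the proof. \qed

\subsection{Proof of Proposition \ref{p:square}}\label{ss:square}
Up to rotation there are finitely many square states, so we fix one non-synchronous square equilibrium $\theta^*$, with phases in $\frac\pi2\Z$. By (A3) in the appendix, we may assume that it is semistable.

Let $V_k$, $k\in\Z/4\Z$, be the set of vertices with phase $k\pi/2$. Testing $Q$ on the indicator of $V_k$ shows that there are no antipodal edges. Let $F$ be the set of edges $e=(x\to y)$ with $x\in V_k$ and $y\in V_{k+1}$ for some $k$, and write $\nabla_ef=f_y-f_x$. The equilibrium equations say that
\begin{equation}\label{e:euler}
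\sum_{e\in F}w_e\nabla_ef=0\qquad\text{for every }f .
\end{equation}
The kernel $N$ of $Q$ consists of the functions that are constant on the connected components of the subgraphs induced by the sets $V_k$. Let $N_0$ be its mean-zero part, which is not trivial.

The flow commutes with rotations and preserves the mean phase. By Fubini's theorem, it is enough to study $\varphi=\theta-\theta^*$ in the mean-zero hyperplane, and to show that $\varphi=0$ attracts a null subset of it. By \eqref{e:euler},
\[
n^2\cE_w(\theta^*+\varphi)=\mathrm{const}+\tfrac12Q(\varphi)+P(\varphi)+O(|\varphi|^4),\qquad
P(\varphi)=-\frac16\sum_{e\in F}w_e(\nabla_e\varphi)^3 .
\]

\smallskip
\emph{Step 1: the cubic term has a negative direction everywhere.} The Hessian of $P$ at a point $\omega$ is
\[
H_\omega(f,g)=-\sum_{e\in F}w_e\,\nabla_e\omega\,\nabla_ef\,\nabla_eg .
\]
We claim that for every non-zero $\omega\in N_0$, the form $H_\omega$ takes a negative value on $N_0$.

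Suppose not. Constants lie in the kernel of $H_\omega$, so $H_\omega\ge0$ on $N$. The real and imaginary parts $c,s$ of $z=e^{\ii\theta^*}$ belong to $N$. Since $|\nabla_ez|^2=2$ on $F$, \eqref{e:euler} gives $H_\omega(c,c)+H_\omega(s,s)=0$. It follows that $H_\omega(f,z)=0$ for all $f\in N$.

Take $f=\omega\mathbf 1_{V_k}\in N$. On an edge leaving $V_k$ we have $\nabla_ez=(\ii-1)\ii^k$. Therefore
\[
\ii^{k}\sum_{\substack{e=(x\to y)\\x\in V_k}}w_e\,\omega_x\nabla_e\omega
=\ii^{k-1}\sum_{\substack{e=(x\to y)\\y\in V_k}}w_e\,\omega_y\nabla_e\omega .
\]
The two sums are real, so both vanish. Subtracting them and summing over $k$ gives $\sum_{e\in F}w_e(\nabla_e\omega)^2=0$. Thus $\omega$ is constant along every edge of the network. By connectedness $\omega=0$, a contradiction.

\smallskip
\emph{Step 2: reduction.} By (A4), there are a center manifold $u\mapsto u+h(u)$, with $u\in N_0$ and $h=O(|u|^2)$, and a submersion onto it that maps orbits to orbits. It suffices to show that the set $Z$ of points $u\ne0$ whose forward orbit stays in this manifold and tends to $0$ is null in $N_0$. After a constant time change, the reduced equation is
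\[
\dot u=-\nabla P(u)+R(u),\qquad R\in C^5,\quad R(u)=O(|u|^3),
\]
where the gradient is taken in $N_0$.

\smallskip
\emph{Step 3: blowing up the origin.} Write $u=r\omega$ with $|\omega|=1$, and introduce the time $\tau$ by $d\tau=r\,dt$. Then
\begin{equation}\label{e:blow}
\frac{dr}{d\tau}=-3rP(\omega)+O(r^2),\qquad
\frac{d\omega}{d\tau}=-\nabla P(\omega)+3P(\omega)\,\omega+O(r).
\end{equation}
This vector field extends across $r=0$ as a $C^2$ field.

Consider an orbit starting in $Z$. The derivative of $\log r$ in $\tau$ is bounded, so $\tau\to\infty$. The corresponding orbit $u+h(u)$ is a trajectory of an analytic gradient flow. By (A2), $\omega$ converges to some $\omega_0$. Hence $(0,\omega_0)$ is an equilibrium of \eqref{e:blow}, that is, $\nabla P(\omega_0)=3P(\omega_0)\omega_0$. Moreover $P(\omega_0)\ge0$, since $r\to0$.

By homogeneity, $\omega_0$ is an eigenvector of $H_{\omega_0}$ on $N_0$ with eigenvalue $6P(\omega_0)\ge0$. By Step 1, $H_{\omega_0}$ also has an eigenvalue $\lambda<0$. Its eigenvector is orthogonal to $\omega_0$, and so is tangent to the sphere. In this direction, the linearization of \eqref{e:blow} has the eigenvalue $-\lambda+3P(\omega_0)>0$.

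Every orbit from $Z$ thus converges to an equilibrium of \eqref{e:blow} with a positive eigenvalue. By (A3), $Z$ is null. \qed

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{thm:perturb}]
By (A1), every trajectory converges to an equilibrium. Those converging to an equilibrium that is not semistable start from a null set, by (A3). Those converging to a non-synchronous square equilibrium start from a null set, by Proposition \ref{p:square}. As $w$ is not almost globally synchronizing, it must have a semistable equilibrium that is not square. Proposition \ref{p:stab} applies to it, and nearby states are not synchronous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A linearly stable equilibrium is a local minimum, so $\lin\le\loc$. A local minimum is Lyapunov stable by (A1). If it is not synchronous, an open set of trajectories stays away from synchrony, so $\loc\le\dyn$. Proposition \ref{p:well}(2) gives $\gph\le\lin$, as well as the last assertion of the theorem once the constants are identified.

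It remains to prove $\dyn\le\gph$. The $5$-cycle with unit diagonal and equally spaced phases shows that $\gph\ge3/5$. So let $\xi$ be a graph with $\kappa(\xi)>3/5$ that is not almost globally synchronizing. It is connected. Let $n$ be its order and $\delta$ its minimum degree.

Take $w'$ from Theorem \ref{thm:perturb}. Define a step graphon with $n$ steps by $W_{ij}=w'_{ij}/(1+\varepsilon)$ for $i\ne j$ and $W_{ii}=1$. Neither the scaling nor the diagonal affects equilibria or their stability. Hence
\[
\gph\ge d(W)\ge\frac1n\Big(1+\frac{1-\varepsilon}{1+\varepsilon}\,\delta\Big).
\]
Letting $\varepsilon\to0$ gives $\gph\ge(1+\delta)/n\ge\delta/(n-1)=\kappa(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
We use twice the following consequence of Hoeffding's inequality. Suppose that the edges of a graph with $O(p_nn^2)$ edges are kept independently, with arbitrary probabilities. For fixed $S$ and $T$, the edge count deviates from its mean by $\varepsilon p_nn^2$ with probability at most $2e^{-c\varepsilon^2p_nn^2}$. There are $4^n$ pairs $(S,T)$ and $np_n\to\infty$. So some realization is within $o(p_n)$ of its mean in cut-norm.

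(1) We have $0\le p_n^{-1}\xi^{(n)}\le p_n^{-1}\zeta^{(n)}$. By \eqref{e:host} and (A5), there are symmetric matrices $B^{(n)}$ with entries in $[0,1]$ such that $\cut{p_n^{-1}\xi^{(n)}-B^{(n)}}\to0$. Sampling the edges of the complete graph with probabilities $B^{(n)}_{ij}$ gives simple graphs $\chi^{(n)}$ with
\begin{equation}\label{e:model}
\cut{p_n^{-1}\xi^{(n)}-\chi^{(n)}}\to0 .
\end{equation}
Fix $\mu'\in(\mu_c,\mu)$. By \eqref{e:cut}, all but $o(n)$ vertices of $\chi^{(n)}$ have degree at least $\mu'n$. Join the exceptional vertices to all the others. This preserves \eqref{e:model} and makes $\kappa(\chi^{(n)})>\mu_c$. Every local minimum of $\cE_{\chi^{(n)}}$ is then synchronous.

We claim that $\Delta(\chi^{(n)})=0$. For any $\theta$, the sublevel set $\{\cE_{\chi^{(n)}}\le\cE_{\chi^{(n)}}(\theta)\}$ is compact and semialgebraic in the variables $\cos\theta_i,\sin\theta_i$. It thus has finitely many components, all compact and path connected. A minimizer of the energy on the component of $\theta$ is a local minimum, hence synchronous. This proves the claim. Lemma \ref{l:cut} and \eqref{e:model} now give $\Delta(p_n^{-1}\xi^{(n)})\to0$.

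(2) By Theorem \ref{thm:main}, there is a step graphon $W$, with $k$ steps and $d(W)>\mu$, that has a non-synchronous linearly stable equilibrium. Keep each edge $ij$ of $\zeta^{(n)}$ independently with probability $W^{(n)}_{ij}$. Let $\circ$ denote the entrywise product. Splitting into the $k^2$ blocks gives
\[
\cut{p_n^{-1}\zeta^{(n)}\circ W^{(n)}-W^{(n)}}\le k^2\cut{p_n^{-1}\zeta^{(n)}-1}\to0 .
\]
Some realizations $\xi^{(n)}$ therefore satisfy $\cut{p_n^{-1}\xi^{(n)}-W^{(n)}}\to0$. They retain the fraction $\mu$ by \eqref{e:cut}, and Proposition \ref{p:well}(1) bounds their depth from below.
\end{proof}

\appendix
\section{Gradient flows and dense models}\label{s:app}

We use the following published results.

\smallskip\noindent(A1) Every trajectory of a real analytic gradient flow on a torus converges to an equilibrium \cite{Loj}. Every local minimum of the potential is Lyapunov stable \cite{AK}.

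\smallskip\noindent(A2) If a non-constant trajectory $x(t)$ of a real analytic gradient flow in Euclidean space converges to $0$, then $x(t)/|x(t)|$ has a limit \cite{KMP}.

\smallskip\noindent(A3) For a $C^2$ vector field on a manifold, the points whose orbit converges to some equilibrium having an eigenvalue with positive real part form a null set.

Indeed, by the center-stable manifold theorem \cite[Theorem III.7]{Shub}, each such equilibrium has a neighborhood with the following property: the points whose forward orbit stays in it lie in a $C^1$ submanifold of positive codimension. Countably many of these neighborhoods cover all such equilibria, and the time-$t$ maps are local diffeomorphisms.

\smallskip\noindent(A4) Let $0$ be an equilibrium of a smooth vector field whose linearization is symmetric and negative semidefinite, and let $m\ge2$. Near $0$ there is a locally invariant $C^m$ manifold, tangent to the kernel of the linearization. There is also a $C^1$ submersion from a neighborhood of $0$ onto this manifold that fixes it pointwise and commutes with the local flow. This is the reduction theorem \cite[Theorem 5.5]{SSTC}.

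\smallskip\noindent(A5) For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $n\times n$ matrices satisfy $0\le A\le H$ entrywise and $\cut{H-1}\le\eta$, then there is a matrix $B$ with entries in $[0,1]$ such that $\cut{A-B}\le\varepsilon$. This is the sparse weak regularity lemma of \cite{CFZ}. If $A$ is symmetric, $B$ may be replaced by $(B+B^{\top})/2$.

\end{document}
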